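\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\hxd}{H^0(X,L^d)}
\newcommand{\rhxd}{\R H^0(X,L^d)}
\newcommand{\rcsi}{\R C_\si}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\title{Expected Betti numbers of random real hypersurfaces\\ and Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the upper bound of Gayet and Welschinger for the expected Betti numbers of random hypersurfaces of a real projective manifold, and of the equidistribution of critical points behind it. The constants and the generality are the original ones. The proof uses neither holomorphic peak sections nor an expansion of the Bergman kernel. Instead, Cauchy's formula expresses each Taylor coefficient of the random section as an exact scalar product with an explicit smooth section. The results quoted are H\"ormander's basic $L^2$-estimate and the area formula.
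\end{abstract}

\section*{Introduction}

How large are the Betti numbers of a real hypersurface of high degree $d$ drawn at random? On the projective line, E.~Kostlan \cite{Ko} and M.~Shub and S.~Smale \cite{SS} found $\sqrt d$ real points on average. In every dimension, D.~Gayet and J.-Y.~Welschinger \cite{GW1} obtained an explicit upper bound. The purpose of this paper is to give a simpler proof of their theorem.

Let $(L,h)$ be a real Hermitian line bundle of positive curvature over a smooth real projective manifold $X$. A volume form $dx$ on $X$ determines an $L^2$-norm, hence a Gaussian measure, on the space $\rhxd$ of real holomorphic sections of $L^d$. For a generic section $\si$ with real zero set $\rcsi$, let $b_i(\rcsi)$ be the least number of critical points of index $i$ that a Morse function on $\rcsi$ can have. It is at least the $i$-th Betti number, for any coefficients. We write $E(b_i)$ for its expectation.

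\begin{Theorem}[Theorem 1 of \cite{GW1}]\label{betti}
Let $X$ have dimension $n>0$. For every volume form $dx$ and every $i\in\{0,\dots,n-1\}$,
$$\limsup_{d\to\infty}\frac{1}{\sqrt d^{\,n}}E(b_i)\le\frac{1}{\sqrt\pi}\,e_\R(i,n-1-i)\,Vol_h(\R X).$$
If $n=1$, then $E(b_0)/\sqrt d$ converges to $Length_h(\R X)/\sqrt\pi$.
\end{Theorem}

The volume is taken for the K\"ahler metric given by the curvature of $h$. The constant $e_\R(i,n-1-i)$ is the Gaussian integral of $|\det|$ over the symmetric matrices of size $n-1$ and index $i$, see \S\ref{notations}.

The bound comes from an asymptotic count. Fix a Morse function $p:\R X\to\R$, and let $\nu_i$ be the random measure giving mass $d^{-n/2}$ to each critical point of index $i$ of $p_{|\rcsi}$.

\begin{Theorem}[Theorem 2 of \cite{GW1}]\label{equi}
In the setting of Theorem \ref{betti}, $E(\nu_i)$ tends to $\frac1{\sqrt\pi}e_\R(i,n-1-i)\,dvol_h$ as $d\to\infty$, weakly and in fact in total variation.
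\end{Theorem}

The main difficulty is to find the limit law of the $2$-jet of $\si$ at a point. In \cite{GW1}, and in \cite{GW2} for higher codimension, this rests on the peak sections of G.~Tian \cite{Tian}. One needs global holomorphic sections with prescribed jets, estimates of their norms, and their almost orthogonality to every section whose $2$-jet vanishes. Another route feeds asymptotics of the Bergman kernel and its derivatives into the Kac--Rice formula, as P.~Bleher, B.~Shiffman and S.~Zelditch \cite{BSZ} did for complex zeros and T.~Letendre \cite{Let} for the volume and Euler characteristic of real ones. The difficulty then lies in these asymptotics. Their direct proofs, by R.~Berman, B.~Berndtsson and J.~Sj\"ostrand \cite{BBS} and by H.~Hezari, C.~Kelleher, S.~Seto and H.~Xu \cite{HKSX}, build a local kernel which reproduces holomorphic functions up to an error, estimate this error, and compare the local kernel pointwise with the global one.

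We avoid both constructions. Take a monomial, cut it off radially, and multiply it by the ratio of the model Gaussian weight to the true weight. By Cauchy's formula, the scalar product of $\si$ with the resulting section is, after normalization, \emph{exactly} a Taylor coefficient of $\si$. These explicit sections are almost orthonormal by dominated convergence, and $L^2$-close to $\hxd$ by H\"ormander's estimate. This gives the covariances at once, for any volume form. No jet has to be prescribed and no holomorphic section has to be estimated pointwise. One change of variables then counts the critical points, with no connection to choose and no separate treatment of curves.

Several ideas are borrowed. The auxiliary Morse function and the integrable pole at its critical points are from \cite{GW1}, and the substitution $B\mapsto B-tS$ of \S\ref{final} appears in \cite{GW3}. Proposition \ref{count} is a case of the Kac--Rice formula \cite{AW}, proved by the double counting of \cite{SS} and \cite{GW1}, written in a chart. The statement of Proposition \ref{cov} is the known leading order of the Bergman kernel asymptotics, and our contribution is its short proof. In that proof, truncated monomials are as in \cite{Tian}, and the pairing of a local reproducing formula with H\"ormander's estimate is as in \cite{BBS} and \cite{HKSX}. Representing a point evaluation by a radial test function goes back, for domains of $\C^n$, to N.~Kerzman \cite{Ker}.

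In \S\ref{statement} we reduce both theorems to a statement on densities. The covariances are computed in \S\ref{taylor}, the critical points are counted in \S\ref{counting}, and \S\ref{final} combines the two. The study of the numbers $e_\R$ and the complex analogue of Theorem \ref{equi} are separate results of \cite{GW1}, which we neither use nor reprove.

\tableofcontents

\section{Critical points and Betti numbers of random real hypersurfaces}

\subsection{Notations}\label{notations}

We keep the normalizations of \cite{GW1}. If $\ell$ is a local holomorphic frame of $L$ and $\Phi=-\log h(\ell,\ell)$, the curvature form is $\omega=\frac{\sqrt{-1}}{2\pi}\partial\dbar\Phi$. The K\"ahler metric $g=\omega(\cdot,J\cdot)$ induces on $\R X$ a measure $dvol_h$, of mass $Vol_h(\R X)$. We regard $dx$ as a smooth positive measure. For smooth sections of $L^d$ we put
$$\langle\si,\tau\rangle=\int_X h^d(\si,\tau)\,dx,$$
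and $\Pi$ denotes the orthogonal projection onto $\hxd$.

Averaging $dx$ under the real structure of $X$ does not change the norm of any real section, so we may assume that $dx$ is invariant. The product $\langle\cdot,\cdot\rangle$ is then real on $\rhxd$, and an orthonormal basis of $\rhxd$ over $\R$ is also one of $\hxd$ over $\C$.

Every Euclidean space of dimension $N$ carries the Gaussian measure $\mu_\R$ of density $\pi^{-N/2}e^{-\|\cdot\|^2}$, for which orthonormal coordinates are independent with variance $1/2$. The symbol $E$ denotes expectation for this measure on $\rhxd$. On the space $Sym(n-1,\R)$ of symmetric matrices we use the norm $\|A\|^2=\frac12\mathrm{tr}(A^2)$. Its orthonormal coordinates are the $A_{jj}/\sqrt2$ and the $A_{jk}$ with $j<k$. Let $Sym_i$ be the set of invertible such matrices with exactly $i$ negative eigenvalues, and
$$e_\R(i,n-1-i)=\int_{Sym_i}|\det A|\,d\mu_\R(A).$$
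For $t\in\R$ and $A\in Sym(n-1,\R)$, set
$$w_i(t,A)=\begin{cases}|t\det A|&\text{if }t\ne0\text{ and }-A/t\in Sym_i,\\ 0&\text{otherwise.}\end{cases}$$
This function is continuous, because the index of $-A/t$ is locally constant where $t\det A\neq0$. Since $\mu_\R$ is invariant under $A\mapsto -A$ and $\int_\R|t|\,d\mu_\R(t)=1/\sqrt\pi$, we have
\begin{equation}\label{constant}
\iint w_i(t,A)\,d\mu_\R(t)\,d\mu_\R(A)=\frac1{\sqrt\pi}\,e_\R(i,n-1-i).
\end{equation}

Let $Crit(p)$ be the finite set of critical points of $p$ on $\R X$. Let $Crit_i(\si)$ be the set of points of $\R X$ where $\si$ vanishes transversally and $p_{|\rcsi}$ has a non-degenerate critical point of index $i$. Thus
$$\nu_i=\frac1{\sqrt d^{\,n}}\sum_{x\in Crit_i(\si)}\delta_x .$$
The case $n=1$ is included throughout: the empty matrix has determinant $1$ and index $0$, and every point of a zero-dimensional manifold is a non-degenerate critical point of index $0$.

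The letter $C$ stands for positive constants which depend neither on $d$ nor on the point $x\in\R X$ under consideration.

\subsection{Statement of the results}\label{statement}

\begin{Theorem}\label{density}
There is $d_0$ such that for every $d\ge d_0$, almost every $\si\in\rhxd$ vanishes transversally on $\R X$ and makes $p_{|\rcsi}$ a Morse function. For these $d$, the measure $E(\nu_i)$ has a density $D_d$ with respect to $dvol_h$. As $d\to\infty$,
$$D_d\longrightarrow\frac1{\sqrt\pi}\,e_\R(i,n-1-i)\quad\text{in }L^1(\R X,dvol_h).$$
\end{Theorem}

\begin{proof}[Proof of Theorems \ref{betti} and \ref{equi}]
Convergence of densities in $L^1$ is convergence in total variation, whence Theorem \ref{equi}. For $d\geq d_0$, almost surely $b_i(\rcsi)\le\#Crit_i(\si)$, with equality if $n=1$. So $d^{-n/2}E(b_i)\le\int_{\R X}D_d\,dvol_h$, with equality if $n=1$. Letting $d\to\infty$ gives Theorem \ref{betti}.
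\end{proof}

\subsection{Taylor coefficients of random sections}\label{taylor}

We start with the usual local normal form. Lebesgue measure on $\C^n$ is denoted by $\lambda$.

\begin{Lemma}\label{chart}
There are $r,C_0>0$ with $C_0r\le1/2$ such that every $x\in\R X$ is the origin of real holomorphic coordinates $z$, ranging over the ball $\{|z|<r\}$, with the following properties.
\begin{enumerate}
\item We have $|dz|^2=\pi g$ at $x$, and $|dz|^2\le C_0\,g$ on the ball.
\item For some real holomorphic frame $\ell$ of $L$ and some number $\kappa_x>0$,
$$h(\ell,\ell)=e^{-|z|^2-R_1(z)}\quad\text{and}\quad dx=\kappa_x\,e^{-R_2(z)}\,d\lambda(z),$$
where $|R_1(z)|\le C_0|z|^3$ and $|R_2(z)|\le C_0|z|$.
\item The form $d_xp$ is a non-negative multiple of $dz_n$, and the second derivatives of $p$ at $x$ in these coordinates are bounded by $C_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Cover $\R X$ by finitely many compact sets, each inside a real holomorphic chart over which $L$ has a real holomorphic frame $\ell_0$. In such a chart, Taylor's formula for $\Phi=-\log h(\ell_0,\ell_0)$ reads
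$$\Phi(x+\zeta)=2\,\mathrm{Re}\,Q(\zeta)+\pi g_x(\zeta,\zeta)+O(|\zeta|^3),$$
where $Q$ is a holomorphic polynomial of degree at most two with $Q(0)\in\R$. As $\Phi(x+\bar\zeta)=\Phi(x+\zeta)$, both $Q$ and the Hermitian form $g_x(\zeta,\zeta)$ have real coefficients. Take $\ell=e^Q\ell_0$ and a real linear change $\zeta\mapsto z$ with $|z|^2=\pi g_x(\zeta,\zeta)$. Compose it with an element of $O_n(\R)$ to put $d_xp$ in the required direction. These linear changes and their inverses are bounded independently of $x$, so all the estimates are uniform. Finally, decrease $r$ until $C_0r\le1/2$.
\end{proof}

We now rescale. Put $y=\sqrt d\,z$ and $\ell_d=\big(d^n/(\pi^n\kappa_x)\big)^{1/2}\ell^{\otimes d}$, and let $d\gamma=\pi^{-n}e^{-|y|^2}d\lambda(y)$. With $\eps=d\cdot R_1+R_2$, Lemma \ref{chart} gives, on the ball $\{|y|<r\sqrt d\}$,
\begin{equation}\label{weight}
h^d(\ell_d,\ell_d)\,dx=e^{-\eps}\,d\gamma,\qquad
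|\eps|\le\frac{C_0|y|}{\sqrt d}\,(1+|y|^2)\le\frac{1+|y|^2}2 .
\end{equation}
The monomials $m_\alpha=y^\alpha/\sqrt{\alpha!}$, $\alpha\in\Nn^n$, are orthonormal in $L^2(\C^n,\gamma)$. On the ball, we expand every $\si\in\hxd$ as
$$\si=f\,\ell_d,\qquad f=\sum_\alpha\xi_\alpha(\si)\,m_\alpha .$$
The linear forms $\xi_\alpha$ are real on $\rhxd$, where they are centered and jointly Gaussian.

\begin{Proposition}\label{cov}
For all $\alpha,\beta\in\Nn^n$, the covariance $E(\xi_\alpha\xi_\beta)$ tends to $\frac12\delta_{\alpha\beta}$ as $d\to\infty$, uniformly in $x\in\R X$.
\end{Proposition}

We use the $L^2$-estimate of L.~H\"ormander \cite{Hor} in the following standard form, see \cite[Theorem VIII.6.1]{Dem}. \emph{Let $\mathcal F$ be a Hermitian holomorphic line bundle over a compact K\"ahler manifold $(X,\omega)$, with curvature $\sqrt{-1}\,\Theta(\mathcal F)\ge c\,\omega$ for some $c>0$. Then every smooth $\dbar$-closed $(n,1)$-form $\eta$ with values in $\mathcal F$ equals $\dbar u$ for some $u$ with $\int_X|u|^2\omega^n\le c^{-1}\int_X|\eta|^2\omega^n$.}

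For large $d$, this applies to $\mathcal F=L^d\otimes K_X^{-1}$ with $c=d$, and to $\eta=\dbar\tau$ for any smooth section $\tau$ of $L^d$. The section $\tau-u$ is holomorphic and $dx$ is comparable to $\omega^n$, so that
\begin{equation}\label{hormander}
\|\tau-\Pi\tau\|^2\le\|u\|^2\le\frac Cd\,\|\dbar\tau\|^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{cov}]
Fix a smooth radial function $\chi$ of $z$ with values in $[0,1]$, equal to $1$ near $0$ and compactly supported in $\{|z|<r\}$. It satisfies $|\dbar\chi|_g\le C$, and as a function of $y$ it tends pointwise to $1$. Define two smooth sections of $L^d$, extended by zero to $X$:
$$\tau_\alpha=\chi\,m_\alpha\,\ell_d,\qquad u_\alpha=\frac{e^{\eps}}{c_\alpha}\,\tau_\alpha,\qquad\text{where } c_\alpha=\int\chi\,|m_\alpha|^2\,d\gamma .$$
The factor $e^\eps$ cancels the one in (\ref{weight}). Hence, for every $\si\in\hxd$,
\begin{equation}\label{cauchy}
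\langle\si,\Pi u_\alpha\rangle=\langle\si,u_\alpha\rangle=\frac1{c_\alpha}\int f\,\overline{m_\alpha}\,\chi\,d\gamma=\xi_\alpha(\si).
\end{equation}
The last equality is Cauchy's formula: the Taylor series of $f$ converges uniformly on the support of $\chi$, and distinct monomials are orthogonal for the radial measure $\chi\,d\gamma$. If $(\si_k)$ is an orthonormal basis of $\rhxd$, then (\ref{cauchy}) and Parseval's identity in $\hxd$ give
\begin{equation}\label{gram}
E(\xi_\alpha\xi_\beta)=\frac12\sum_k\xi_\alpha(\si_k)\overline{\xi_\beta(\si_k)}=\frac12\,\langle\Pi u_\beta,\Pi u_\alpha\rangle .
\end{equation}

To obtain uniformity, let $x$ vary arbitrarily with $d$. By (\ref{weight}), $\eps$ tends pointwise to $0$ and $e^{|\eps|}\le e^{(1+|y|^2)/2}$. The product of this bound with any polynomial is $\gamma$-integrable. Dominated convergence thus gives $c_\alpha\to1$ and
\begin{align*}
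\langle\tau_\alpha,\tau_\beta\rangle&=\int\chi^2\,m_\alpha\overline{m_\beta}\,e^{-\eps}\,d\gamma\longrightarrow\delta_{\alpha\beta},\\
\|u_\alpha-\tau_\alpha\|^2&=\int\chi^2\,|m_\alpha|^2\big(c_\alpha^{-1}e^{\eps/2}-e^{-\eps/2}\big)^2\,d\gamma\longrightarrow0 .
\end{align*}
By the same domination, $\dbar\tau_\alpha=(\dbar\chi)\,m_\alpha\ell_d$ has bounded $L^2$-norm. So (\ref{hormander}) yields
$$\|\Pi u_\alpha-\tau_\alpha\|\le\|u_\alpha-\tau_\alpha\|+\|\Pi\tau_\alpha-\tau_\alpha\|\longrightarrow0,$$
and the right-hand side of (\ref{gram}) tends to $\frac12\delta_{\alpha\beta}$.
\end{proof}

\subsection{Counting critical points}\label{counting}

Here $d$ is fixed. Near a point $x\in\R X\setminus Crit(p)$, choose smooth coordinates $s=(s_1,\dots,s_n)$ of $\R X$, centered at $x$, in which $p$ is an increasing affine function of $s_n$. Choose also a real frame of $L^d$, so that each $\si\in\rhxd$ becomes a real function $f(s)$. Set
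$$F_\si=(f,\partial_{s_1}f,\dots,\partial_{s_{n-1}}f),\qquad t_\si=\partial_{s_n}f,\qquad A_\si=(\partial_{s_j}\partial_{s_k}f)_{j,k<n}.$$

\begin{Proposition}\label{count}
Assume that the Gaussian vector $(a,t,A)=(F_\si,t_\si,A_\si)(0)$ is non-degenerate, with density $\rho$. Then $x$ has a neighbourhood $U$ in which, almost surely, $\si$ vanishes transversally and $p_{|\rcsi}$ is Morse. On $U$, the measure $\sqrt d^{\,n}E(\nu_i)$ has a continuous density with respect to $ds$, whose value at $x$ is
$$\iint w_i(t,A)\,\rho(0,t,A)\,dt\,dA .$$
\end{Proposition}

\begin{proof}
The zeros of $F_\si$ are the singular points of $\rcsi$, where $t_\si=0$, and the critical points of $p_{|\rcsi}$, where $t_\si\ne0$. Near a point of the second kind, $\rcsi$ is the graph of a function $s_n(s_1,\dots,s_{n-1})$ whose Hessian at this point is $-A_\si/t_\si$. At any zero of $F_\si$,
$$dF_\si=\begin{pmatrix}0&t_\si\\ A_\si&*\end{pmatrix},\qquad\text{so that}\quad|\det dF_\si|=|t_\si\det A_\si| .$$

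Complete $(a,t,A)$ to linear coordinates $(a,v)$ on $\rhxd$, with $v=(t,A,v')$, and let $G$ be the density of $\mu_\R$ in these coordinates. By linearity, $F_{(a,v)}(s)=M(s)a+M'(s)v$ for smooth matrices with $M(0)=Id$ and $M'(0)=0$. Let $U$ be a neighbourhood of $0$ on which $M$ is invertible. For $s\in U$, the sections satisfying $F_\si(s)=0$ are exactly the
$$\si=\Psi(s,v)=\big(-M(s)^{-1}M'(s)v,\ v\big).$$
So the zeros of $F_\si$ in $U$ correspond bijectively to the points of $\Psi^{-1}(\si)$. Differentiating $F_{\Psi(s,v)}(s)=0$ in $s$, we see that the first component of $\Psi$ has $s$-derivative $-M^{-1}dF_\si$. Therefore
$$|\det d\Psi(s,v)|=\frac{|t_\si(s)\det A_\si(s)|}{|\det M(s)|},\qquad\si=\Psi(s,v).$$

The area formula \cite[3.2.5]{Fed} states that for a smooth map $\Psi$ between open sets of the same dimension and a Borel function $H\ge0$,
$$\int\Big(\sum_{\Psi^{-1}(\si)}H\Big)\,d\si=\int H\,|\det d\Psi| .$$
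Take first for $H$ the indicator function of $\{\det d\Psi=0\}$. Then for almost every $\si$ we have $t_\si\det A_\si\neq0$ at all zeros of $F_\si$ in $U$, which is the first assertion.

Next, let $\varphi\ge0$ be a Borel function on $U$. Take $H(s,v)=\varphi(s)G(\si)$ if $s\in Crit_i(\si)$ and $H(s,v)=0$ otherwise, always with $\si=\Psi(s,v)$. We get
$$\sqrt d^{\,n}\int_U\varphi\,dE(\nu_i)=\int_U\varphi(s)\left(\int\frac{w_i\big(t_\si(s),A_\si(s)\big)}{|\det M(s)|}\,G(\si)\,dv\right)ds .$$
The inner integrand is continuous. Locally uniformly in $s$, it is $O(|v|^ne^{-c|v|^2})$ for some $c>0$, so the inner integral is continuous in $s$. At $s=0$ it equals $\int w_i(t,A)\,G(0,t,A,v')\,dt\,dA\,dv'$, and integration in $v'$ turns $G$ into $\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{density}}\label{final}

Let $x\in\R X$. In the coordinates $y$ and the frame $\ell_d$ of \S\ref{taylor}, put
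$$a=(f,\partial_{y_1}f,\dots,\partial_{y_{n-1}}f)(0),\qquad t=\partial_{y_n}f(0),\qquad B=\big(\partial_{y_j}\partial_{y_k}f(0)\big)_{j,k<n}.$$
The components of $a$, the number $t$, the $B_{jj}/\sqrt2$ and the $B_{jk}$ with $j<k$ are distinct coefficients $\xi_\alpha$. By Proposition \ref{cov}, the covariance matrix of $(a,t,B)$ therefore tends to $\frac12Id$, uniformly in $x$. Choose $d_0$ such that its eigenvalues lie in $[\frac14,1]$ for all $d\ge d_0$ and all $x$. Then $(a,t,B)$ has a density $\rho_{d,x}$, which tends pointwise to the density of $\mu_\R$ and satisfies
\begin{equation}\label{domination}
\rho_{d,x}(0,t,B)\le C\,e^{-(t^2+\|B\|^2)/2}.
\end{equation}
In particular, almost surely $\si$ has no zero on the finite set $Crit(p)$, and $E(\nu_i)$ gives no mass to this set.

Suppose now that $x\notin Crit(p)$. On $\R X$ near $x$, take the coordinates
$$s=\Big(y_1,\dots,y_{n-1},\ \frac{p-p(x)}{\partial_{y_n}p(x)}\Big).$$
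By Lemma \ref{chart}, they agree with $y$ to first order at $x$. So $ds=(\pi d)^{n/2}dvol_h$ at $x$, and the chain rule gives
$$(F_\si,t_\si,A_\si)(0)=(a,\,t,\,B-tS),$$
where
\begin{equation}\label{shear}
S=\big(\partial_{y_j}\partial_{y_k}s_n(0)\big)_{j,k<n}=\frac1{\sqrt d}\left(\frac{\partial_{z_j}\partial_{z_k}p(x)}{\partial_{z_n}p(x)}\right)_{j,k<n},\qquad\|S\|\le\frac{C}{\sqrt d\,|d_xp|}.
\end{equation}
The map $(a,t,B)\mapsto(a,t,B-tS)$ has determinant one, so Proposition \ref{count} applies at $x$. Countably many of the neighbourhoods it provides cover $\R X\setminus Crit(p)$, which proves the first assertion of the theorem. Moreover $E(\nu_i)$ has a density $D_d$, continuous outside $Crit(p)$ and given there by
$$D_d(x)=\pi^{n/2}\iint w_i(t,B-tS)\,\rho_{d,x}(0,t,B)\,dt\,dB .$$

We have $w_i(t,B-tS)\le C(1+\|S\|)^{n-1}(|t|+\|B\|)^n$. Together with (\ref{domination}) and (\ref{shear}), this has two consequences.

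First, fix $x\notin Crit(p)$ and let $d\to\infty$. Then $S\to0$, and $\pi^{n/2}\rho_{d,x}(0,t,B)$ tends to the density of $\mu_\R$ in the variables $(t,B)$. By dominated convergence and (\ref{constant}),
$$D_d(x)\longrightarrow\iint w_i(t,B)\,d\mu_\R(t)\,d\mu_\R(B)=\frac1{\sqrt\pi}\,e_\R(i,n-1-i).$$

Second, for all $d\ge d_0$,
$$D_d(x)\le C\big(1+|d_xp|^{-1}\big)^{n-1}.$$
Since $p$ is Morse, $|d_xp|$ is comparable near $Crit(p)$ to the distance to this finite set. The right-hand side is thus integrable on the $n$-dimensional manifold $\R X$. By dominated convergence once more, $D_d$ converges in $L^1(\R X,dvol_h)$. \qed

\end{document}
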